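\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\DeclareMathOperator{\conv}{conv}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\title{\textbf{How hard is it to find a $5$-connected triangulation?}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $k\le 4$, it can be decided in polynomial time whether a point set in general position in the plane admits a $k$-connected triangulation, and for $k\ge6$ no point set does. We settle the remaining case by showing that the problem is NP-complete for $k=5$. The same holds for triangulations of minimum degree $5$, and both results hold for point sets whose convex hull is a triangle.
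\end{abstract}

\section{Introduction}

Let $P$ be a finite set of points in the plane in \emph{general position}, meaning that no line contains three of them. A \emph{plane graph on $P$} has vertex set $P$, and its edges are straight segments that meet only at common endpoints. A \emph{triangulation} of $P$ is an edge-maximal plane graph on $P$, and $P$ \emph{admits} each of its triangulations. How well connected can a triangulation of $P$ be? By Euler's formula the connectivity is at most $5$. Dey, Dillencourt, Ghosh and Cahill~\cite{Dey} began the study of this question in the 1990s, and the point sets that admit a $k$-connected triangulation can now be recognised in polynomial time for each $k\le4$. The case $k=5$ has remained open, as has its counterpart for minimum degree $5$; see~\cite{DGR}. We show that both problems are NP-complete. One reduction handles both.

\begin{theorem}\label{main}
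Given a set $P\subset\mathbb Z^2$ in general position whose convex hull is a triangle, it is NP-hard to distinguish between the following two cases:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $P$ admits a $5$-connected triangulation;
\item every plane graph on $P$ has a vertex of degree at most $4$.
\end{enumerate}
Hence it is NP-complete to decide whether $P$ admits a $5$-connected triangulation. The same is true for $5$-edge-connected triangulations and for triangulations of minimum degree $5$.
\end{theorem}

For smaller values of $k$ the following is known. Triangulations of three or more points are $2$-connected, and a set of at least four points admits a $3$-connected triangulation unless it is in convex position~\cite{Dey}. Dey et al.~\cite{Dey} solved the case $k=4$ for sets with a triangular convex hull. Diwan, Ghosh and Roy~\cite{DGR} removed the restriction on the hull and gave an $O(|P|^3)$ time algorithm. If the edges may be split between two plane graphs, then every sufficiently large point set carries a $5$-connected graph, as shown by Garc\'ia et al.~\cite{Biplane}. Hurtado and T\'oth~\cite{HT} survey the area.

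The closest hardness results concern augmentation, where some edges are prescribed. Pilz et al.~\cite{Pilz} proved that it is NP-complete to decide whether a given plane graph on $P$ extends to one of minimum degree $5$. Rutter and Wolff~\cite{RW} and Akitaya et al.~\cite{Akitaya} proved that it is NP-hard to raise the connectivity with the fewest new edges. The latter result includes the step from $4$ to $5$. These reductions build their gadgets from the prescribed edges. In our problem no edge is prescribed or forbidden and there is no cost to minimise, so every constraint has to come from the positions of the points.

\section{Preliminaries}

Points are in \emph{convex position} if they are the vertices of a strictly convex polygon. Two segments \emph{cross} if they meet in exactly one point, which is interior to both.

Several times we choose a parameter sufficiently small, or move points slightly. Each such step has to secure polynomially many strict polynomial inequalities of bounded degree, each involving a bounded number of rationals computed earlier. A non-zero integer polynomial with coefficients at most $2^b$ in absolute value has no root in $(0,2^{-b-1})$, so a number with polynomially many bits is small enough. To make a point avoid polynomially many lines, it suffices to try polynomially many candidate positions. There is a bounded number of such rounds, so all our constructions take polynomial time.

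We need three lemmas about graphs. The first limits the ways in which a few vertices can raise the degrees of many points in convex position.

\begin{lemma}\label{few}
Let $G$ be a planar graph of minimum degree at least $5$, and let $Z$ be a set of $M$ vertices such that $G-Z$ is outerplanar. Then at most $M^3$ vertices outside $Z$ have two or more neighbours in $Z$.
\end{lemma}

\begin{proof}
Embed $G$ in the plane. Let $z,z'\in Z$ be distinct, and let $v_1,\dots,v_r$ be their common neighbours outside $Z$, in cyclic order around $z$. It suffices to show that $r\le 2M$, so assume $r\ge3$. The paths $zv_iz'$ cut the plane into $r$ regions.

Suppose the region between $v_i$ and $v_{i+1}$ has no vertex of $Z$ inside it, and let $U$ be the set of vertices inside it. A vertex of $U$ is adjacent to at most one of $z$ and $z'$, so it has at least four neighbours in $U\cup\{v_i,v_{i+1}\}$. If $U\ne\emptyset$, extend the subgraph induced by this set to a maximal outerplanar graph. Its degree sum is $4|U|+2$. But $v_i$ and $v_{i+1}$ now have degree at least $2$, so the degree sum is at least $4|U|+4$. Hence $U=\emptyset$.

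If both regions at $v_i$ had no vertex inside, then $v_i$ would have degree at most $4$. So each $v_i$ lies on a region with a vertex of $Z$ inside, and $r\le2M$.
\end{proof}

The \emph{strip} on a sequence $z_1,\dots,z_r$, where $r\ge5$, is the graph with all edges $z_iz_{i+1}$ and $z_iz_{i+2}$. Its \emph{end vertices} are $z_1,z_2,z_{r-1},z_r$.

\begin{lemma}\label{glue}
A $5$-connected graph $G$ remains $5$-connected after adding any one of the following:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item a vertex with five neighbours in $G$;
\item a $5$-connected graph joined to $G$ by five disjoint edges;
\item a strip in which every vertex has a neighbour in $G$, and every end vertex has three neighbours in $G$, one of which is adjacent to no other vertex of the strip.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) are immediate. For (iii) it suffices to find five paths from each $z_i$ to $G$ that share only $z_i$. If $i\le r-2$, then the paths $z_i,z_{i+1},z_{i+3},\dots$ and $z_i,z_{i+2},z_{i+4},\dots$ lead to $z_{r-1}$ and $z_r$ in some order, and on to their private neighbours in $G$. If $i\ge3$, there are two such paths in the other direction. Edges from $z_i$ to $G$ supply the remaining one or three paths.
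\end{proof}

\begin{lemma}\label{cluster}
Every strictly convex polygon with $k$ rational vertices is the outer face of a $5$-connected straight-line plane graph with $9k+1$ rational vertices, which can be found in polynomial time.
\end{lemma}

\begin{proof}
Let $D$ be the square of the cycle $w_1\dots w_{8k}$, which is a $4$-connected antiprism. Add a vertex $w$ adjacent to all $w_i$ with $i$ odd. Add a cycle $a_1\dots a_k$, with $a_j$ adjacent to $w_{8j-6},w_{8j-4},w_{8j-2},w_{8j}$. The result is planar, and $a_1\dots a_k$ bounds a face.

Delete at most four vertices. If at most three of them are in $D$, then the rest of $D$ is connected and contains a neighbour of every other vertex. Otherwise $w$ and the cycle $a_1\dots a_k$ survive. Every remaining $w_i$ is adjacent to one of them, and they are linked through a surviving edge $w_{2i-1}w_{2i}$. So the graph is $5$-connected.

Tutte~\cite{Tutte} proved that if a face of a $3$-connected planar graph is mapped to a strictly convex polygon, and every other vertex is put at the barycentre of its neighbours, then the straight-line drawing is plane. This drawing is found by solving a rational linear system.
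\end{proof}

The idea of the reduction is as follows. Almost all of our points form a convex polygon $\Pi$. Lemma~\ref{few} forces a triangulation of minimum degree $5$ to cut $\Pi$ into a few long zigzags. A point just inside the boundary of $\Pi$ then falls into a very thin part of a zigzag. With few exceptions, it can only reach degree $5$ by sending an edge along that thin part and out of $\Pi$. This makes the triangulation contain certain long segments, and we can control the choices that it has. We first show that making such choices without a crossing is NP-hard. Fekete~\cite{Fekete} also passes through a problem of choosing disjoint segments, in his hardness proof for maximising the shortest edge of a triangulation.

A \emph{segment system} consists of a set $S$ of points, called \emph{stations}, and for each station a non-empty set of segments, called its \emph{options}, that contain it in their interior. We write $s_o$ for the station of an option $o$. One end of $o$ is its \emph{foot} $f_o$ and the other is its \emph{head} $h_o$. A \emph{selection} is a choice of one option for each station such that the chosen options are pairwise disjoint. The system is \emph{normal} if the stations, feet and heads are distinct rational points, the stations and feet together are in convex position, and the only collinear triples among all these points are the triples $\{f_o,s_o,h_o\}$.

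\begin{proposition}\label{segments}
It is NP-hard to decide whether a normal segment system has a selection.
\end{proposition}

\begin{proof}
De Berg and Khosravi~\cite{BK} proved that satisfiability is NP-complete for formulas of the following kind. Each clause has at most three literals, either all positive or all negative. The formula comes with a plane drawing in which variables and clauses are axis-parallel rectangles, and each clause is joined to its variables by vertical segments. The variables $x_1,\dots,x_n$ lie in this order on a horizontal line, with the positive clauses above it and the negative clauses below it.

Let there be $k$ clauses. Give them distinct \emph{ranks} $\rho(C)\in\{1,\dots,k\}$ in order of distance from the line. Since the drawing is plane, distinct clauses $C$ and $C'$ of the same sign satisfy:
\begin{equation}\label{nest}
\text{if a variable of $C$ lies strictly between two variables of $C'$, then $\rho(C)<\rho(C')$.}
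\end{equation}
Let $\mu(C)$ be the index of the middle variable of $C$ if $C$ has three variables, and of its first variable otherwise. For a variable $x_i$ of $C$, the \emph{level} of the pair $(C,i)$ is $0$ if $i=\mu(C)$, and $\rho(C)$ otherwise. Let $\beta:=20nk$.

We first describe the \emph{upper} stations, using the coordinates $[u,v]:=(u-v,\,1+2v)$. They lie on the line $v=0$, which is $y=1$. Their feet lie on the line $v=-1$, which is $y=-1$. So an option is determined by its station and its head.
\begin{itemize}
\item A positive clause $C$ has the station $[u_C,0]$, where $u_C:=10\mu(C)+3-\rho(C)/k$. It has an option $(C,i)$ for each variable $x_i$ of $C$. If the level is $\ell$, this option rises along $v=\beta^{\ell+1}|u-u_C|$ towards the line $u=10i$. Its head is just beyond that line, at $u=10i\pm1$.
\item A variable $x_i$ has the station $[10i,0]$. Its \emph{short} option has head $[10i+1,\frac12]$. Its \emph{long} option has head $[10i,\,10n\beta^{\ell_i+1}]$, where $\ell_i$ is the largest level of an upper option $(C,i)$, or $0$ if there is none. The feet of these options are $(10i-1,-1)$ and $(10i+1,-1)$ respectively.
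\end{itemize}
To obtain the \emph{lower} stations, repeat this construction for the negative clauses, with $6$ in place of $3$ in the definition of $u_C$, and reflect it in the $x$-axis.

A clause option of level $\ell$ stays below $v=10n\beta^{\ell+1}$. Hence $(C,i)$ crosses the long option of $x_i$ on the same side. Also, the two short options of $x_i$ cross. Given a selection, make $x_i$ true if and only if its upper short option is chosen. If $(C,i)$ is chosen, then so is the short option of $x_i$ on the side of $C$, and the other short option is not. Hence $x_i$ satisfies $C$.

Conversely, take a satisfying assignment. For a true variable choose the upper short and lower long options, and for a false variable choose the other two. The two chosen options are parallel and disjoint. For each clause $C$ choose $(C,i)$ such that $x_i$ satisfies $C$, taking $i=\mu(C)$ whenever possible.

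Between the lines $y=\pm1$, a clause option has $|u-u_C|\le1/\beta<1/(2k)$, so options of different clauses of the same sign are disjoint there. Options of variables, positive clauses and negative clauses are also disjoint there, since modulo $10$ their $x$-coordinates lie in $[-1,1]$, $(1.9,4.1)$ and $(4.9,7.1)$ respectively.

It remains to check the half-plane $v\ge0$; the argument below $y=-1$ is the same. A short option has $10i\le u\le10i+1$ and $v\le\frac12$, so it passes under all clause options. Observe that at horizontal distance $|u-u_C|\ge1/k$, a clause option of level $\ell$ has $v\ge20n\beta^\ell$. There it is higher than all clause options of smaller level, and all long options with $\ell_j<\ell$.

Suppose a chosen option $(C,i)$ meets the line $u=10j$, where $x_j$ is false. Then $j\ne i$, so $\mu(C)<j<i$ or $i<j\le\mu(C)$. In both cases $(C,i)$ has level $\rho(C)$, and $x_j$ lies strictly between two variables of $C$. By~\eqref{nest} we have $\ell_j<\rho(C)$, so $(C,i)$ passes over the long option of $x_j$.

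Finally, consider two chosen options $(C,i)$ and $(C',i')$. If their levels are equal, then both are $0$ and the options are parallel. So suppose $(C,i)$ has the larger level, and put $\mu:=\mu(C)$. Then $x_\mu$ is false, so $i'\ne\mu$. The range of $u$ on $(C',i')$ is an interval whose ends are at distance at least $1/k$ from $u_C$. By the observation above, the options are disjoint unless this interval contains $u_C$. Suppose it does. If $i'>\mu$, then $u_{C'}<u_C$, so either $\mu(C')<\mu<i'$, or $\mu(C')=\mu$ and $\rho(C')>\rho(C)$. If $i'<\mu$, then $u_{C'}>u_C$, so $i'<\mu\le\mu(C')$. In all cases $i'\ne\mu(C')$ and, using~\eqref{nest}, $\rho(C')>\rho(C)$. So $(C',i')$ has the larger level, a contradiction. Thus we have a selection.

We used only that certain pairs of options cross and certain pairs are disjoint. This survives a small perturbation. Move the stations and feet slightly to distinct points of the curves $y=\pm(1-\gamma x^2)$, with $\gamma>0$ small. Then move the heads slightly, one at a time, onto the lines through their stations and feet, avoiding all other lines through two points already placed. The resulting system is normal.
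\end{proof}

Fix a normal segment system. We now turn it into a point set $P$. We first choose a set of \emph{sites}, and then place points very close to each site. Such points are said to be \emph{at} the site.

The \emph{rim sites} are the stations and the feet. For each rim site $p$ choose a line $\tau_p$ through $p$ that contains no head and has all other rim sites strictly on one side. The other side is its \emph{outer} side. For each option $o$ choose three \emph{guards} $g_o,g_o',g_o''$ close to $f_o$, such that their triangle has $f_o$ in its interior, $g_o$ is on the outer side of $\tau_{f_o}$, and $h_og_o'g_og_o''$ is a convex quadrilateral. (Put $g_o$ almost on the extension of $o$, and $g_o'$ and $g_o''$ on either side of $o$.) Call this quadrilateral the \emph{kite} of $o$. Take the guards so close to the feet that disjoint options have disjoint kites, and no kite meets the head or the guard triangle of another option. The heads and guards are the \emph{hub sites}. The last three sites are the \emph{corners} of a triangle that has all other sites in its interior. Choose the guards and corners off the lines $\tau_p$, and so that the triples $\{f_o,s_o,h_o\}$ are the only collinear triples of sites. Let $c$ be the number of sites. In what follows $\eps>0$ is a small parameter that is fixed last.

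Let $g$ be a hub site. For each direction in which another site $p$ is seen from $g$, choose $17$ rational points of the unit circle close to that direction. They form the \emph{port} of $g$ \emph{facing} $p$. Take them so close that they have positive inner product with $p-g$, and that any two ports of $g$, together with their directions, are strictly separated by a line through the centre. Apply Lemma~\ref{cluster} to the polygon formed by all ports of $g$, scale the result by $\eps$, and centre it at $g$. This is the \emph{cluster} at $g$. Let $H$ consist of the corners and the vertices of all clusters. Define
\[
m:=|H|,\qquad K:=28m,\qquad N:=K|S|,\qquad M:=m+N,\qquad L:=M^3+3,\qquad W:=3cKL.
\]
Note that $c\le m$. The numbers $j+2Nj^2$ for $1\le j\le N$ are called \emph{labels}. The sum of the labels with indices $i$ and $j$ determines $i+j$ and $i^2+j^2$, and hence $\{i,j\}$. So any four distinct labels satisfy
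\begin{equation}\label{sidon}
|b_1-b_2|\ne|b_3-b_4|.
\end{equation}
Distribute the labels among the stations, $K$ to each.

Let $s$ be a station. Let $t$ be a rational vector along $\tau_s$, and let $\nu$ be a rational normal vector pointing to the outer side. For each site $p\ne s$ there is a number $\lambda_p$ such that $p-s$ is a non-zero multiple of $\lambda_pt+\nu$. Thus $\lambda_p=\lambda_q$ if and only if $s,p,q$ are collinear. Let $\theta>0$ be less than half of the smallest difference between distinct values $\lambda_p$, and put
\[
\Lambda_s:=\{\lambda_p\pm j\theta/L : p\ne s,\ 1\le j\le L\},\qquad
\Phi_s(x,y):=s+\eps\bigl(xt+(y-\eps x^2)\nu\bigr).
\]
Then $|\Lambda_s|\le2cL$, and no $\lambda_p$ belongs to $\Lambda_s$. At $s$ we place the points $\Phi_s(x,0)$ for all integers $x$ with $0\le x\le W(2N^3+N+1)$. For each label $b$ of $s$, the point $e=\Phi_s(Wb,0)$ is called an \emph{inner point}, and we write $b_e:=b$. For each inner point $e$ we also place the points
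\[
\Phi_s(Wb_e+\eps^2\lambda,\ \eps^2),\qquad\lambda\in\Lambda_s,
\]
which form the \emph{cap} of $e$. Let $X_s$ be the set of all points at $s$.

Let $o$ be an option of $s$, and let $a_o$ be the middle point of the port at $h_o$ facing $s$. Project $X_s$ from $a_o$ onto $\tau_{f_o}$. At $f_o$ we place the set $Y_o$ of midpoints between consecutive images.

Let $I$ be the set of the $N$ inner points, let $Q$ be the set of all other points at rim sites, and let $P:=Q\cup I\cup H$. As $\eps\to0$ we have the following limits.
\begin{enumerate}[label=(L\arabic*),nosep]
\item Every point tends to its site.
\item The direction from an inner point to the point of its cap with parameter $\lambda$ tends to that of $\lambda t+\nu$. Indeed, their difference is $\eps^3(\lambda t+\nu+O(\eps))$.
\item For every other pair of points at a rim site $p$, the direction of the line through them tends to that of $\tau_p$.
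\end{enumerate}
In particular, for small $\eps$ no two points of $X_s$ are collinear with $a_o$. So the points of $X_s$ and $Y_o$ alternate in the radial order around $a_o$.

Consider the points of $Q$ at a station, in order of $x$. In the basis $t,\nu$, the step from a point or cap near the integer $x$ to the next one has slope $-\eps(2x+1)+O(\eps^2)$. Within a cap near $x$ the slopes are strictly decreasing and equal to $-2\eps x+O(\eps^3)$. So all the slopes are strictly decreasing, and this remains true if one cap is replaced by its inner point. By (L1), (L3) and the choice of the lines $\tau_p$, the set $Q$ is therefore in convex position, except that each $Y_o$ is collinear.

We use (L1)--(L3) only with tolerances determined by the sites, the ports and the sets $\Lambda_s$, none of which depend on $\eps$. Fix $\eps$ small enough for these tolerances and for the slopes above. Then bend each $Y_o$ slightly to put $Q$ in convex position, and move all points slightly to put $P$ in general position. Do this so that the tolerances, the strict convexity and radial orders just established, and the plane drawings of the clusters are preserved. This completes the construction.

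Let $\Pi:=\conv(Q)$. Its edges are called \emph{sides}. An \emph{arc} is a path along the boundary of $\Pi$, possibly a single vertex. It is \emph{short} if it has fewer than $L$ vertices. An arc or side is \emph{at} a site if all its vertices are.

\begin{lemma}\label{props}
Let $e$ be an inner point at a station $s$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item The point $e$ lies in the interior of $\Pi$, but not in the convex hull of a short arc. Every subset of $Q$ whose convex hull contains $e$ meets the cap of $e$.
\item A short arc meets at most one cap. If $e'$ is another inner point at $s$, then an arc at $s$ from the cap of $e$ to the cap of $e'$ has between $W|b_e-b_{e'}|$ and $W|b_e-b_{e'}|+2cKL$ sides.
\item Let $A$ and $B$ be disjoint short arcs, each at a single site, with $e\in\conv(A\cup B)$. Let $g\in H$, and suppose that the segment $eg$ lies in $\conv(A\cup B)$ or meets $A\cup B$. Then $s$ has an option $o$ such that $g$ is at $h_o$, one of the arcs is at $s$, and the other is at $f_o$.
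\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $f$ be a foot. Consider three subsets of $Q$: the points at $f$, the points of the cap of $e$ with parameters $\lambda_f-j\theta/L$, and those with parameters $\lambda_f+j\theta/L$. Each has at least $L$ points. By (L1) and (L2), every triangle with one vertex in each subset has $e$ in its interior. So every closed half-plane that contains $e$ contains one of the subsets entirely. Since a short arc can be cut off from the rest of $Q$ by a line, its convex hull does not contain $e$. The last assertion holds because replacing the cap of $e$ by $e$ leaves a set in convex position.

(ii) Any two caps are at least $W$ sides apart. An arc at $s$ passes through at most $K$ caps, and each has at most $2cL$ points.

(iii) By (i), one of the arcs is at $s$. Let $p$ be the site of the other, and let $q$ be the site of $g$. Then $q$ is not a rim site. If $g\in\conv(A\cup B)$, then (L1) puts $q$ on the segment $sp$. If $p\ne s$ and $eg$ meets the arc at $p$, then (L1) puts $p$ on the segment $sq$. Neither is possible, because a collinear triple of sites contains exactly one station, which is in the middle. So $eg$ leaves $\Pi$ through a side at $s$ that belongs to one of the arcs. Call this arc $A$, so that $B$ is at $p$.

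A ray from $e$ leaves $\Pi$ through a side only if it has positive inner product with the outer normal of that side. By (L3), the outer normals of the sides at $s$ are close to $\nu$ in direction. Hence $q$ is on the outer side of $\tau_s$. By (L2), the side crossed by $eg$ joins the points of the cap of $e$ with parameters $\lambda_q\pm\theta/L$. Since $A$ is short, all its vertices belong to this cap and have $|\lambda-\lambda_q|\le\theta$.

By (i), $e$ is an interior point of a segment $ab$ with $a\in\conv(A)$ and $b\in\conv(B)$. By (L2), the direction of the ray from $e$ through $b$ is close to that of $-(\lambda t+\nu)$ for some $\lambda$ with $|\lambda-\lambda_q|\le\theta$. This ray leaves $\Pi$ at a point of $B$, because $\conv(B)$ is a part of $\Pi$ cut off by a line and does not contain $e$. On the other hand, its direction prevents it from leaving at a point of a side at $s$. So $p\ne s$, and $|\lambda_p-\lambda_q|<2\theta$ by (L1). The choice of $\theta$ gives $\lambda_p=\lambda_q$. Thus $p,s,q$ are collinear, which means that $p=f_o$ and $q=h_o$ for an option $o$ of $s$.
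\end{proof}

\section{Proof}

The set $P$ is computed in polynomial time, and its convex hull is the triangle of corners. Its coordinates become integers after scaling. The three decision problems in Theorem~\ref{main} are in NP, and a $5$-connected graph is $5$-edge-connected, which in turn implies minimum degree at least $5$. So Theorem~\ref{main} follows from Proposition~\ref{segments} and the next two propositions.

\begin{proposition}\label{yes}
If the segment system has a selection, then $P$ admits a $5$-connected triangulation.
\end{proposition}

\begin{proof}
It suffices to find a $5$-connected plane graph on $P$. We first draw a plane graph $\Gamma$ on the sites, and then replace each of its edges by a bundle of edges on $P$.

Let $R_o$ be the kite of $o$ if $o$ is selected, and the guard triangle of $o$ otherwise. These convex polygons are pairwise disjoint, and the only hub sites that they contain are their vertices. Extend their boundaries to a triangulation of the hub sites, and then to a triangulation of the hub sites and corners. Delete the diagonals of the selected kites and the edges between corners. The hub sites still induce a connected graph, and each corner is adjacent to a hub site. To obtain $\Gamma$, add the selected options, and the segments $f_og_o$ for all options $o$. Apart from their ends at hub sites, these lie in the interiors of the polygons $R_o$. So $\Gamma$ is plane.

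A set of edges between points at two sites $p$ and $q$ is \emph{ordered} if it respects the orders of its endpoints at $p$ and at $q$ along a line perpendicular to $pq$. We use ordered sets only between a port facing the other site and either another such port, a corner, or a set $Y_o$. In each case, the line through two of the endpoints at one site passes far from the other site. So ordered edges do not cross.

Start with the clusters. Replace each edge of $\Gamma$ between hub sites by five disjoint ordered edges between the ports that face each other. Replace each edge at a corner by five edges from the corner to the port facing it. By Lemma~\ref{glue}(i) and (ii), this gives a $5$-connected graph on $H$. We now add one strip for each option $o$.

\medskip
\emph{Case 1: $o$ is not selected.}
\medskip

\noindent Let $y_1,\dots,y_r$ be the points of $Y_o$ in their order along $\Pi$. Take the strip on $y_1,y_r,y_2,y_{r-1},\dots$, which is a zigzag triangulation of the convex polygon $\conv(Y_o)$.

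\medskip
\emph{Case 2: $o$ is selected.}
\medskip

\noindent Take the strip on $x_1,y_1,x_2,\dots,y_{r-1},x_r$, the radial order of $X_{s_o}\cup Y_o$ around $a_o$. Join $a_o$ to every $x_i$. To see that this is plane, cut the plane along the rays from $a_o$ through the vertices of the strip. The wedge between two consecutive rays contains one edge between $X_{s_o}$ and $Y_o$. It also contains at most one piece of an edge $x_ix_{i+1}$, close to $s_o$, and at most one piece of an edge $y_iy_{i+1}$, close to $f_o$. Each of these pieces shares an endpoint with the first edge, so there is no crossing in the wedge. The edge $a_ox_i$ ends at the first point of the strip on its ray.

Next join $x_1$ to two points of the port containing $a_o$ that lie on the same side of the line $a_oy_1$ as $x_1$. Join $x_r$ to two points of this port on the other side. These edges lie outside the wedge $x_1a_ox_r$, and the line $a_oy_1$ separates those at $x_1$ from those at $x_r$.

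\medskip
In both cases, join $Y_o$ by an ordered set of edges to the port at $g_o$ facing $f_o$, as follows. At most four points of $Y_o$ are end vertices of the strip, and each of them gets three points of the port to itself. They divide the rest of $Y_o$ into at most five intervals, and all points of an interval are joined to one further point of the port. This needs at most $17$ points. Since $g_o$ is on the outer side of $\tau_{f_o}$, these edges run outside $\Pi$ by (L3). The strip lies in $\Pi$, so they do not cross it.

Every edge that we added to the clusters lies close to an edge of $\Gamma$. Bundles along disjoint edges of $\Gamma$ are disjoint by (L1), and they stay away from all sites not on those edges. Bundles that meet at a foot have just been dealt with. Bundles that meet at a corner leave it in different directions. Bundles that meet at a hub site are separated by a line, by the choice of the ports, and they point outwards from the circle that contains the cluster. So the graph is plane. Since every station has exactly one selected option, the strips partition $Q\cup I$. The graph is $5$-connected by Lemma~\ref{glue}(iii).
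\end{proof}

\begin{proposition}\label{no}
If some plane graph on $P$ has minimum degree at least $5$, then the segment system has a selection.
\end{proposition}

\begin{proof}
Extend the graph to a triangulation $T$. A \emph{chord} is an edge of $T$ that joins two non-consecutive vertices of $\Pi$. Note that the sides of $\Pi$ need not be edges of $T$. The subgraph of $T$ induced by $Q$ is outerplanar, and $|I\cup H|=M$. A point of $Q$ on at most one chord has at least two neighbours in $I\cup H$. So by Lemma~\ref{few},
\begin{equation}\label{chords}
\text{at most $M^3$ points of $Q$ are on fewer than two chords.}
\end{equation}
Also, a bipartite planar graph has at most twice as many edges as vertices, which gives:
\begin{equation}\label{three}
\text{at most $2m$ points of $Q$ have three or more neighbours in $H$.}
\end{equation}

Since $|Q|>M^3$, there is at least one chord. The chords cut $\Pi$ into convex \emph{cells}. These form a tree, in which two cells are adjacent if they share a chord. Deleting the chords from the boundary of a cell of degree $d$ leaves $d$ disjoint arcs, its \emph{runs}. An internal vertex of a run is on no chord and belongs to no other cell. By~\eqref{chords}, a run has at most $M^3+2$ vertices, so it is short. By Lemma~\ref{props}(i) and (ii), a cell of degree $d$ contains at most $d$ inner points, and their caps meet different runs. A cell of degree $1$ contains no inner point. Note also that an edge from an inner point to $Q\cup I$ lies in $\Pi$ and crosses no chord, so it stays within one cell.

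Call a cell \emph{thin} if it has degree $2$ and each of its runs is at a single site, and \emph{thick} otherwise. The thin cells induce a collection of paths in the tree, which we call \emph{corridors}. An inner point is \emph{good} if it lies in a thin cell and has a neighbour in $H$. The next three claims bound the number of inner points that are not good in terms of $m$ alone.

\begin{claim}\label{c1}
There are fewer than $5m$ corridors, and fewer than $10m$ inner points lie in thick cells.
\end{claim}

\begin{proof}
The run of a cell of degree $1$ has an internal vertex. This vertex has at most two neighbours in $Q$ and none in $I$, so it has at least three in $H$. By~\eqref{three} the tree has at most $2m$ leaves, and hence fewer than $2m$ cells of degree at least $3$. At most $c\le m$ sides join different sites, and each belongs to one cell. So there are fewer than $5m$ thick cells. Replacing each corridor by an edge gives a tree on the thick cells with the same degrees. It has fewer than $5m$ edges, so its degree sum is less than $10m$.
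\end{proof}

\begin{claim}\label{c2}
In each corridor, at most one cell contains two inner points.
\end{claim}

\begin{proof}
Suppose that two cells $D$ and $D'$ of a corridor do. The union of the cells from $D$ to $D'$ is a convex polygon bounded by two chords and two disjoint arcs $A$ and $B$. Each of these arcs is a union of runs, and is at a single site. Let $a$ and $b$ be their numbers of vertices. All chords in this polygon join $A$ to $B$. They do not cross, so there are at most $a+b-1$ of them. They include all chords at internal vertices of $A$, so~\eqref{chords} gives $2(a-2-M^3)\le a+b-1$. By symmetry, $|a-b|<2L$.

Let $e_1,e_3$ be the inner points in $D$ and let $e_2,e_4$ be those in $D'$. Number them so that the first and last runs in $A$ meet the caps of $e_1$ and $e_2$, and the first and last runs in $B$ meet the caps of $e_3$ and $e_4$. By Lemma~\ref{props}(ii), and since runs are short, both of the numbers
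\[
a-1-W|b_{e_1}-b_{e_2}|\qquad\text{and}\qquad b-1-W|b_{e_3}-b_{e_4}|
\]
lie between $0$ and $2cKL+2L$. Hence
\[
W\,\bigl||b_{e_1}-b_{e_2}|-|b_{e_3}-b_{e_4}|\bigr|\le 2cKL+4L<W,
\]
which contradicts~\eqref{sidon}.
\end{proof}

\begin{claim}\label{c3}
At most $8m$ inner points are alone in a thin cell and have no neighbour in $H$.
\end{claim}

\begin{proof}
Let $e$ be such a point. All its neighbours are vertices of its cell. There are at least five of them, and the two runs have at most four ends. So $e$ is adjacent to an internal vertex $v$ of a run. Different points $e$ give different vertices $v$.

The only possible neighbours of $v$ outside $H$ are $e$ and the two vertices $v^-$ and $v^+$ next to $v$ on $\Pi$. So $v$ has at least two neighbours in $H$. By~\eqref{three}, it has three or more for at most $2m$ points $e$. Otherwise the neighbours of $v$ are exactly $v^-,e,v^+$ and two points $g,g'\in H$. The third vertices of the two faces on the edge $ve$ are neighbours of $e$, so they are $v^-$ and $v^+$. Thus $g$ and $g'$ are consecutive around $v$. Since $v$ is in the interior of $\conv(P)$, the triangle $vgg'$ is a face of $T$. At most $3m$ edges of $T$ have both ends in $H$, and each is on two faces. So this case arises at most $6m$ times.
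\end{proof}

By Claims~\ref{c1}--\ref{c3}, fewer than $10m+2\cdot5m+8m=K$ inner points are not good. So every station $s$ has a good inner point $e$. Let $g\in H$ be a neighbour of $e$, and let $A$ and $B$ be the runs of the cell containing $e$. The edge $eg$ crosses no chord, so it lies in the cell or meets $A\cup B$. Lemma~\ref{props}(iii) gives an option $o$ of $s$, and we choose this option. The edge $eg$ joins a point at $s$ to a point at $h_o$, and either chord of the cell joins a point at $s$ to a point at $f_o$. So both halves $sh_o$ and $sf_o$ of $o$ are followed closely by edges of $T$.

Suppose the options chosen for two different stations intersect. Since the system is normal, they cross at a point that is not a site. So a half of one crosses a half of the other. By (L1) the corresponding edges of $T$ cross, which is impossible. Hence the chosen options form a selection.
\end{proof}

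\section{Remarks}

Together with~\cite{Dey,DGR}, Theorem~\ref{main} determines the complexity of recognising the point sets in general position that admit a $k$-connected triangulation, for every $k$. It also shows that, unless $\mathrm{NP}=\mathrm{coNP}$, the case $k=5$ has no characterisation by obstructions that can be checked in polynomial time.

The coordinates in our construction have polynomially many bits, but they are exponentially large. We do not know whether the problem stays hard for subsets of a grid of polynomial size.

Diwan, Ghosh and Roy~\cite{DGR} also ask which point sets admit a triangulation of minimum degree at least $4$. Our method does not answer this, because Lemma~\ref{few} fails for minimum degree $4$, as a long cycle joined to two further vertices shows.

\begin{thebibliography}{10}

\bibitem{Akitaya}
H.~A. Akitaya, J.~Dallant, E.~D. Demaine, M.~Kaufmann, L.~Kleist, F.~Stock, C.~D. T\'oth, and T.~Ueckerdt.
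\newblock The price of connectivity augmentation on planar graphs.
\newblock In {\em Graph Drawing and Network Visualization (GD 2025)}, volume 357 of {\em LIPIcs}, article 23, 2025.

\bibitem{BK}
M.~de~Berg and A.~Khosravi.
\newblock Optimal binary space partitions for segments in the plane.
\newblock {\em Internat. J. Comput. Geom. Appl.}, 22(3):187--205, 2012.

\bibitem{Dey}
T.~K. Dey, M.~B. Dillencourt, S.~K. Ghosh, and J.~M. Cahill.
\newblock Triangulating with high connectivity.
\newblock {\em Comput. Geom.}, 8(1):39--56, 1997.

\bibitem{DGR}
A.~A. Diwan, S.~K. Ghosh, and B.~Roy.
\newblock Four-connected triangulations of planar point sets.
\newblock {\em Discrete Comput. Geom.}, 53:713--746, 2015. arXiv:1310.1726.

\bibitem{Fekete}
S.~P. Fekete.
\newblock The complexity of MaxMin length triangulation.
\newblock arXiv:1208.0202, 2012.

\bibitem{Biplane}
A.~Garc\'ia, F.~Hurtado, M.~Korman, I.~Matos, M.~Saumell, R.~I. Silveira, J.~Tejel, and C.~D. T\'oth.
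\newblock Geometric biplane graphs II: Graph augmentation.
\newblock {\em Graphs Combin.}, 31:427--452, 2015.

\bibitem{HT}
F.~Hurtado and C.~D. T\'oth.
\newblock Plane geometric graph augmentation: A generic perspective.
\newblock In {\em Thirty Essays on Geometric Graph Theory}, pages 327--354. Springer, 2013.

\bibitem{Pilz}
A.~Pilz, J.~Rollin, L.~Schlipf, and A.~Schulz.
\newblock Augmenting geometric graphs with matchings.
\newblock In {\em Graph Drawing and Network Visualization (GD 2020)}. Springer, 2020. arXiv:2008.08413.

\bibitem{RW}
I.~Rutter and A.~Wolff.
\newblock Augmenting the connectivity of planar and geometric graphs.
\newblock {\em J. Graph Algorithms Appl.}, 16(2):599--628, 2012.

\bibitem{Tutte}
W.~T. Tutte.
\newblock How to draw a graph.
\newblock {\em Proc. London Math. Soc. (3)}, 13:743--767, 1963.

\end{thebibliography}

\end{document}
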